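\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\H{\mathcal H}
\def\Lip{\operatorname{Lip}}

\title{Nonremovable sets for H\"older quasiregular mappings by splitting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Clop proved that in every dimension $t\in(2\frac{1+\alpha K}{1+K},2]$ some compact planar set is nonremovable for $\alpha$-H\"older continuous $K$-quasiregular mappings. We give a short elementary proof. The mapping is written down directly, as a series of rescaled copies of one Lipschitz function, and no quasiconformal change of variables is needed.
\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1)$, and write $\Lip_\alpha(\C)$ for the class of functions $f:\C\to\C$ which, for some constant $C$, obey
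$$|f(z)-f(w)|\leq C\,|z-w|^\alpha\qquad\text{for }|z-w|<1.$$
Which compact sets $E$ can carry the singularities of such a function, if it is holomorphic elsewhere? By a theorem of Dol\v zenko \cite{Do}, exactly those with $\H^{1+\alpha}(E)>0$.

Now let $K\geq1$ and $k=\frac{K-1}{K+1}$. A continuous function $f$ is \emph{$K$-quasiregular} on an open set $\Omega$ if $f\in W^{1,2}_{loc}(\Omega)$ and
\begin{equation}\label{qr}
|\overline\partial f|\leq k\,|\partial f|
\end{equation}
almost everywhere in $\Omega$. A compact set $E$ is \emph{nonremovable} for $K$-quasiregular mappings in $\Lip_\alpha$ if some $f\in\Lip_\alpha(\C)$ is $K$-quasiregular on $\C\setminus E$ but not on $\C$. Clop \cite{C1} showed that this forces $\H^d(E)>0$, where
$$d=2\,\frac{1+\alpha K}{1+K}.$$
In \cite{C2} he proved that this index is sharp: every $t\in(d,2]$ admits a nonremovable set with $0<\H^t(E)<\infty$. The endpoint $t=d$ was reached afterwards by Clop and Uriarte-Tuero \cite{CU}, with a considerably longer argument. The purpose of this note is to give a simple proof of the theorem of \cite{C2}, which is Theorem~\ref{main} below.

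For $K=1$ the example is a Cauchy integral. For $K>1$, both \cite{C2} and \cite{CU} follow the strategy used by Astala \cite{A} for bounded mappings, and look for $f$ in the form $h\circ\phi$. They build a quasiconformal map $\phi$ as an infinite composition, determine the dimension of $\phi(E)$, and take for $h$ the Cauchy transform of a Frostman measure on $\phi(E)$. The general H\"older exponent $1/K$ of $\phi$ is too small for this to succeed. A better exponent must therefore be proved, by estimating the integral of the Jacobian of $\phi$ over arbitrary disks.

Our plan is to construct $f$ itself, which makes all these steps unnecessary. We replace the pole of $1/z$ by a square grid of $m$ poles of residue $1/m$, and damp each new pole by a radial factor. The result equals $\overline z$ on the unit circle, and is a rescaled copy of $\overline z$ on a small circle around each grid point. Hence the operation can be repeated inside the small circles. The successive corrections form a series of Weierstrass type, whose H\"older exponent can be read off from its coefficients.

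The individual ingredients have earlier sources. The damped pole $|z|^{1-1/K}/z$ is, up to conjugation, the radial map of Iwaniec and Martin \cite[Section 12]{IM}. Hencl and Zhang \cite{HZ} recently truncated that map by a linear one and iterated it, to get continuous weakly quasiregular mappings in $\mathbb R^n$, $n\geq3$. These two constructions leave no gaps, since they use infinite packings by balls. Here we need a small compact singular set, so we use finitely many disks and fill the gaps with a rational function. The arrangement of the disks is essentially that of \cite{C2}, and joining the pieces by cut-off functions is a standard device of quasiconformal surgery \cite{BF}.

\section{Splitting Poles}

We write $\D$ for the open unit disk and $A=\{\frac12\leq|z|\leq1\}$. Note that \eqref{qr} is preserved under composition, on either side, with maps $z\mapsto\lambda z+c$, $\lambda\neq0$.

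We use one standard fact about self-similar sets \cite[Theorem 4.14]{M}. Let $\varphi_1,\dots,\varphi_m$ be similitudes of ratio $\rho<1$ which map a nonempty bounded open set $U$ onto disjoint subsets of $U$. For a word $J=(j_1,\dots,j_n)$ of length $\ell(J)=n$, put $\varphi_J=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}$; the empty word gives the identity. Let
$$E_n=\bigcup_{\ell(J)=n}\varphi_J(\overline U),\qquad E=\bigcap_{n\geq0}E_n.$$
If $m\rho^t=1$, then $0<\H^t(E)<\infty$, and $\H^t(E\cap D)\leq Cs^t$ for every disk $D$ of radius $s$.

The first step is the function to be iterated.

\begin{prop}\label{block}
Let $K>1$, $\alpha\in(0,1)$ and $d<t<2$. There are numbers $\rho,a\in(0,1)$, similitudes $\varphi_j(z)=z_j+\rho z$, $1\leq j\leq m$, with disjoint images $\varphi_j(\overline\D)\subset\D$, and a Lipschitz function $g:\C\to\C$ such that:
\begin{enumerate}\itemsep=1pt
\item $g(z)=1/z$ for $|z|\geq1$.
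\item $g(\varphi_j(z))=c_j+a\overline z$ for $|z|\leq1$, with constants $c_j$.
\item $g$ satisfies \eqref{qr} almost everywhere outside $\bigcup_j\varphi_j(\overline\D)$.
\item $m\rho^t=1$ and $a\leq\rho^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a large integer, $L=\log N$ and $m=N^2$. Let $z_1,\dots,z_m$ be the points $(p+iq)/(NL)$ with $p,q\in\{1,\dots,N\}$, and set
$$r=\frac1{NL^2},\qquad\rho=N^{-2/t},\qquad\sigma=\frac\rho r.$$
For large $N$ the disks $D_j=z_j+r\overline\D$ are disjoint and lie in $\{|z|<\frac12\}$. Also $\sigma<\frac12$, because $t<2$. Consider
$$R(z)=\frac1m\sum_{j=1}^m\frac1{z-z_j}.$$
This function looks like a single pole both on $A$ and on each $D_j$. To see this, define $h_0,h_1,\dots,h_m$ by
$$R(z)=\frac1z+h_0(z),\qquad R(z_j+rz)=c_j+\frac1{mr}\Big(\frac1z+h_j(z)\Big),$$
where $c_j=\frac1m\sum_{l\neq j}(z_j-z_l)^{-1}$. Since $\max|z_j|\to0$ as $N\to\infty$, both $h_0$ and $h_0'$ tend to $0$ uniformly on $A$. For $j\geq1$, the function $h_j$ is holomorphic on $\overline\D$ and $h_j(0)=0$. At most $8n$ of the differences $NL(z_j-z_l)=p+iq$ have $\max(|p|,|q|)=n$, so on $\overline\D$
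$$|h_j'(z)|\leq\sum_{l\neq j}\frac{r^2}{|z_j-z_l+rz|^2}\leq\sum_{l\neq j}\frac{4r^2}{|z_j-z_l|^2}\leq\frac4{L^2}\sum_{n=1}^N\frac{8n}{n^2}\leq\frac{32(1+L)}{L^2}.$$
Consequently
$$\varepsilon=\max_{0\leq j\leq m}\ \max_A\big(|h_j|+|h_j'|\big)\longrightarrow0\qquad\text{as }N\to\infty.$$

We now cut off these errors and damp the poles. With $\eta(z)=2|z|-1$ and $b=1-\frac1K$, put
$$G_j(z)=\begin{cases}
1/z+\eta(z)h_j(z)&z\in A\\
|2z|^b/z&\sigma\leq|z|\leq\frac12\\
(2\sigma)^b\,\overline z/\sigma^2&|z|\leq\sigma
\end{cases}$$
and
$$g(z)=\begin{cases}
1/z&|z|\geq1\\
1/z+(1-\eta(z))h_0(z)&z\in A\\
c_j+\frac1{mr}\,G_j\big(\frac{z-z_j}r\big)&z\in D_j\\
R(z)&\text{otherwise.}
\end{cases}$$
The formulas agree on the circles that separate them, and each has bounded derivatives where it is used. Thus $g$ is Lipschitz. Property 1 is clear, and property 2 holds with $a=(2\sigma)^b/(m\rho)$.

For property 3, only the nonholomorphic pieces need attention. The function $S(z)=|2z|^b/z$ satisfies $\overline z\,\overline\partial S=\frac b2S$ and $z\,\partial S=(\frac b2-1)S$, so
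$$|\overline\partial S|=\frac b{2-b}\,|\partial S|=k\,|\partial S|.$$
If $F$ is $1/z+\eta h_j$ or $1/z+(1-\eta)h_0$, then on $A$ we have $|\overline\partial F|\leq\varepsilon$ and $|\partial F|\geq1-\varepsilon$, because $0\leq\eta\leq1$ and $|\partial\eta|=|\overline\partial\eta|=1$. As $k>0$, this gives \eqref{qr} for large $N$.

Finally, $m=\rho^{-t}$ and $\sigma=L^2\rho^{1-t/2}$, whence
$$a=(2L^2)^b\,\rho^\beta,\qquad\beta=t-1+b\Big(1-\frac t2\Big)=\frac{(K+1)t-2}{2K}.$$
The hypothesis $t>d$ says precisely that $\beta>\alpha$. Since $L=\log N$ and $\rho=N^{-2/t}$, we get $a\leq\rho^\alpha$ for large $N$.
\end{proof}

\begin{coro}\label{series}
Let $K>1$, $\alpha\in(0,1)$ and $d<t<2$. There are a compact set $E\subset\D$ with $0<\H^t(E)<\infty$ and a function $f\in\Lip_\alpha(\C)$ which is $K$-quasiregular on $\C\setminus E$ and equals $1/z$ for $|z|\geq1$.
\end{coro}

\begin{proof}
Take $g$ and $\varphi_j$ from Proposition \ref{block}, and form $E_n$ and $E$ with $U=\D$. Then $0<\H^t(E)<\infty$. Let $u(z)=\overline z$ for $|z|\leq1$ and $u(z)=1/z$ for $|z|\geq1$. The function $v=g-u$ is Lipschitz and vanishes outside $\D$. Define
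$$f=u+\sum_{n=0}^\infty v_n,\qquad v_n=a^n\sum_{\ell(J)=n}v\circ\varphi_J^{-1}.$$
The summands of $v_n$ are supported in the disjoint disks that make up $E_n$. Since $a\leq\rho^\alpha$, it follows that $|v_n|\leq C\rho^{n\alpha}$, and that $v_n$ has Lipschitz constant at most $C\rho^{n(\alpha-1)}$, with $C$ independent of $n$. So the series converges uniformly, and for $0<\delta=|z-w|<1$
$$\sum_{n=0}^\infty|v_n(z)-v_n(w)|\leq C\delta\sum_{\rho^n>\delta}\rho^{n(\alpha-1)}+2C\sum_{\rho^n\leq\delta}\rho^{n\alpha}\leq C'\delta^\alpha.$$
Thus $f\in\Lip_\alpha(\C)$, and clearly $f=1/z$ for $|z|\geq1$.

The partial sums $f_n=u+v_0+\dots+v_n$ satisfy
\begin{equation}\label{copy}
f_n\circ\varphi_J=\text{constant}+a^ng\qquad\text{on }\overline\D,\quad\text{if }\ell(J)=n.
\end{equation}
Indeed, $f_0=g$. If \eqref{copy} holds for $n$, then property 2 shows that $f_n\circ\varphi_J\circ\varphi_j$ is a constant plus $a^{n+1}u$ on $\overline\D$, and adding $v_{n+1}$ turns this $u$ into $u+v=g$.

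Outside $E_{n+1}$ we have $f=f_n$, so $f$ is locally Lipschitz on $\C\setminus E$. By \eqref{copy} and property 3, it satisfies \eqref{qr} almost everywhere on each $E_n\setminus E_{n+1}$. These sets cover $\overline\D\setminus E$, so $f$ is $K$-quasiregular on $\C\setminus E$.
\end{proof}

It remains to add the classical holomorphic example, which covers $K=1$ and $t=2$, and to rule out an extension.

\begin{theo}[Clop \cite{C2}]\label{main}
Let $K\geq1$, $\alpha\in(0,1)$ and $2\frac{1+\alpha K}{1+K}<t\leq2$. There are a compact set $E$ with $0<\H^t(E)<\infty$ and a function $f\in\Lip_\alpha(\C)$ whose restriction to $\C\setminus E$ is $K$-quasiregular and has no $K$-quasiregular extension to $\C$.
\end{theo}

\begin{proof}
If $K>1$ and $t<2$, take $E$ and $f$ from Corollary \ref{series}. Otherwise $t>1+\alpha$. In that case let $E$ be the self-similar set generated by the four corner squares of side $4^{-1/t}$ in the unit square, let $\nu$ be $\H^t|_E$ normalized to have mass $1$, and put $f(z)=\int(z-\zeta)^{-1}d\nu(\zeta)$. This function is holomorphic off $E$. Disks of radius $s$ have $\nu$-measure at most $Cs^t$, so $\int|z-\zeta|^{-1-\alpha}d\nu(\zeta)$ is bounded in $z$. Hence $f\in\Lip_\alpha(\C)$, by the inequality
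$$\Big|\frac1x-\frac1y\Big|\leq\frac{|x-y|^\alpha\,(2|y|)^{1-\alpha}}{|x|\,|y|}\leq\frac{2\,|x-y|^\alpha}{|x|^{1+\alpha}},\qquad0<|x|\leq|y|.$$

In both cases $f$ is holomorphic near $\infty$ and $zf(z)\to1$ there. If $F$ were a $K$-quasiregular extension, then \eqref{qr} and Green's formula would give
$$(1-k^2)\int_{|z|<s}|\partial F|^2\leq\int_{|z|<s}\big(|\partial F|^2-|\overline\partial F|^2\big)=\frac1{2i}\int_{|z|=s}\overline f\,f'\,dz\longrightarrow0$$
as $s\to\infty$. Then $F$ would be constant, contradicting $zf(z)\to1$.
\end{proof}

The function $f$ is bounded. Taking $\alpha$ small, we therefore also recover Astala's theorem \cite{A} that there are nonremovable sets for bounded $K$-quasiregular mappings in every dimension above $\frac2{K+1}$. The examples of \cite{C2} for mappings of exponentially integrable distortion are derived there from the statement of Theorem \ref{main} alone, so they follow as well. On the other hand, the factor $(2L^2)^b$ in Proposition~\ref{block} makes the strict inequality $t>d$ necessary for our argument, which does not give the endpoint result of \cite{CU}.

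\end{document}
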